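# Willems' conjecture on Brauer character degrees for the primes 3, 5 and 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willems conjectured that the squares of the degrees of the irreducible $p$-Brauer characters of a finite group $G$ sum to at least $|G|_{p'}$. Malle proved this for $p=2$. We prove it for all finite groups when $p=3$, $5$ or $7$, in a stronger form relative to a normal subgroup. For every odd prime, we reduce the conjecture to the alternating groups and their double covers.

## 1. Introduction

Let $G$ be a finite group with $k(G)$ conjugacy classes. The commuting probability $d(G)=k(G)/|G|$ has a representation-theoretic meaning: since $\sum\chi(1)^2=|G|$, its reciprocal is the mean square of the irreducible character degrees.

Now let $p$ be a prime and let $k_{p'}(G)=|\mathrm{IBr}(G)|$ be the number of $p$-regular classes. Schroeder [S] showed that the modular analogue $d_{p'}(G)=k_{p'}(G)/|G|_{p'}$ controls the $p$-structure of $G$. If it exceeds $2/(p+1)$, then $G$ has a normal Sylow $p$-subgroup. If $p$ is odd and it exceeds $1/(p-1)$, then $G$ is $p$-solvable. To relate this invariant to Brauer character degrees, one needs a substitute for the sum of squares formula. In 2005, Willems [W] conjectured that

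$$\sum_{\varphi\in\mathrm{IBr}(G)}\varphi(1)^2\ \ge\ |G|_{p'}.\tag{W}$$

Willems verified (W) for $p$-solvable groups, for groups with cyclic Sylow $p$-subgroups, and for groups of Lie type in characteristic $p$. Tong-Viet [T] reduced it to a stronger inequality for quasi-simple groups, which he checked for the sporadic groups and the exceptional covers. Malle [M] proved that inequality for groups of Lie type in cross characteristic, and completed the proof of (W) for $p=2$. For odd $p$, he left open the alternating groups and several classical families in defining characteristic. Block versions are studied in [HW, LZ].

Our main result settles the first three odd primes.

**Theorem 1.1.** *Let $G$ be a finite group and let $p\in\{3,5,7\}$. Then (W) holds. More generally, if $N\trianglelefteq G$ and $\theta\in\mathrm{IBr}(N)$, then*
$$\sum_{\varphi\in\mathrm{IBr}(G\mid\theta)}\varphi(1)^2\ \ge\ \theta(1)^2\,|G:N|_{p'}.$$

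The bound is best possible, since (W) is an equality whenever $G$ has a normal Sylow $p$-subgroup. We do not classify the cases of equality.

For $p\ge 11$ we do not obtain the whole conjecture, but only the alternating groups remain.

**Theorem 1.2.** *Let $p$ be an odd prime. The inequalities of Theorem 1.1 hold whenever $A_{2p}$ is not a section of $G$. They hold for all finite groups if they hold for the alternating groups and their double covers.*

For $p\le7$, inequality (W) says that the mean square $s$ of the irreducible Brauer degrees is at least $1/d_{p'}(G)$. So the theorems of [S] become statements about degrees: $s<(p+1)/2$ forces a normal Sylow $p$-subgroup, and for odd $p$, $s<p-1$ forces $p$-solvability.

For the alternating groups we follow Malle's idea of exhibiting large characters that stay irreducible modulo $p$ and passing to nearby degrees through subgroups. We use characters of defect zero. These can be scarce: for $p=3$, spin characters of defect zero occur only when $n$ is a generalized pentagonal number. We bridge the gaps from both sides with Young subgroups. Doubling strict partitions then lets one estimate serve for both ordinary and spin characters.

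Section 2 collects the general inequalities. Theorem 1.2 is proved in Section 3, using the Classification of Finite Simple Groups. Section 4 treats the alternating groups and proves Theorem 1.1. The finitely many numerical cases are listed in Section 5.

## 2. Properties of the sum of squares

Let $k$ be an algebraically closed field of odd characteristic $p$. For $\alpha\in H^2(G,k^\times)$, let $w(G,\alpha)$ be the sum of the squares of the dimensions of the simple $k_\alpha G$-modules. Thus
$$w(G,\alpha)=\dim k_\alpha G/J(k_\alpha G).$$
Call $(G,\alpha)$ *good* if $w(G,\alpha)\ge|G|_{p'}$. Call $G$ *good* if $(G,\alpha)$ is good for every $\alpha$.

**Lemma 2.1.** *Let $H\le G$.*

1. *We have $w(H,\alpha)\le w(G,\alpha)\le|G:H|^2\,w(H,\alpha)$.*
2. *If $H$ is normal of $p'$-index, then $w(G,\alpha)=|G:H|\,w(H,\alpha)$.*

*Proof.* The ideal $J(k_\alpha G)\cap k_\alpha H$ of $k_\alpha H$ is nilpotent, which gives the first inequality.

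For each simple $k_\alpha G$-module $V$, choose a simple submodule $U(V)$ of its restriction to $H$. The direct sum of the modules $V$ with $U(V)\cong U$ is a quotient of $\mathrm{Ind}_H^GU$. Their dimensions therefore sum to at most $|G:H|\dim U$. Squaring and summing over $U$ gives the second inequality.

Part (2) follows from the standard equality $J(k_\alpha G)=J(k_\alpha H)\,k_\alpha G$. ∎

The next lemma is Tong-Viet's reduction [T, Proposition 1.1], in the form we need.

**Lemma 2.2.** *If every nonabelian simple section of $G$ is good, then $G$ is good and satisfies the inequalities of Theorem 1.1.*

*Proof.* Groups of prime order are good. So we use induction and assume that $1<N<G$ is normal.

Let $U$ be a simple $k_\alpha N$-module with inertia group $G_U$. By Clifford theory, the simple $k_\alpha G$-modules over $U$ have dimensions $|G:G_U|\dim U\dim X$, where $X$ runs over the simple modules of a twisted group algebra of $G_U/N$. By induction, the squares of these dimensions sum to at least
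$$|G:G_U|^2(\dim U)^2|G_U:N|_{p'}\ \ge\ |G:G_U|\,(\dim U)^2\,|G:N|_{p'}.$$
Summing over the $G$-orbits of modules $U$ gives
$$w(G,\alpha)\ge|G:N|_{p'}\,w(N,\alpha)\ge|G|_{p'}.$$
Since all sections of $G$ are now known to be good, the first display with $\alpha=1$ gives the relative inequality for any normal subgroup. ∎

We also use a theorem of Kiyota and Wada [KW, Proposition 4.7]. If a block $B$ has a cyclic defect group $D$, then
$$\sum_{\chi\in\mathrm{Irr}(B)}\chi(1)^2\le|D|\sum_{\varphi\in\mathrm{IBr}(B)}\varphi(1)^2.\tag{2.1}$$
In particular, groups with cyclic Sylow $p$-subgroups are good; see [M, Lemma 2.2]. Recall also that an irreducible character of defect $0$ or $1$ lies in a block of the same defect.

## 3. Groups of Lie type

For a nonabelian simple group $S$, being good means that
$$\sum_{\varphi\in\mathrm{IBr}(\hat S\mid\theta)}\varphi(1)^2\ge|S|_{p'}$$
for every perfect central $p'$-extension $\hat S$ and every $\theta\in\mathrm{Irr}(\mathbf Z(\hat S))$.

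This is known for the sporadic groups and the Tits group [T, Proposition 2.1]. It is also known for groups of Lie type in characteristic different from $p$, including their exceptional covers [M, Theorem 4.3]. We complete the defining characteristic case.

**Proposition 3.1.** *Every simple group of Lie type in odd characteristic $p$ is good.*

*Proof.* Write $S=\mathbf G^F/Z$, where $\mathbf G$ is simply connected and $Z=\mathbf Z(\mathbf G^F)$. The exceptional parts of the Schur multipliers are $p$-groups, so it suffices to consider $\theta\in\mathrm{Irr}(Z)$. The case $\theta=1$ is due to Willems (see [M, Section 3]), and $\mathrm{SL}_2(q)$ is covered by [M, Proposition 3.2].

So assume that $\theta\neq1$ and that $\mathbf G$ has rank $l\ge2$ and $N$ positive roots. The order formulas give $|S|_{p'}\le q^{N+l}/|Z|$.

Some minuscule module $V$ of $\mathbf G$ has central character $\theta$ on $Z$, and $\dim V\le2^l$. Let $\mathrm{St}$ be the Steinberg module of $\mathbf G^F$. It is simple of dimension $q^N$, and $Z$ acts trivially on it. Let $D$ be a simple quotient of $\mathrm{St}\otimes V$. Then $D$ lies over $\theta$, and $\mathrm{St}$ embeds in $D\otimes V^*$. Hence $\dim D\ge q^N/\dim V$, and it is enough to show that
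$$q^{N-l}\,|Z|\ge(\dim V)^2.$$

We have $q\ge3$ and $N-l\ge\binom l2$. For $l\ge4$, the inequality follows from $3^{\binom l2}\ge4^l$. In types $A_2$, $C_2$ and $A_3$, twisted or not, it follows from $3\cdot3\ge3^2$, $9\cdot2\ge4^2$ and $27\cdot2\ge6^2$ respectively. In types $B_3$ and $C_3$, it follows from $3^6\ge8^2$. ∎

*Proof of Theorem 1.2.* If $n<2p$, then $A_n$ has cyclic Sylow $p$-subgroups and is good. This includes the exceptional covers of $A_6$ and $A_7$ for $p\ge5$; for $p=3$ their centres are not $p'$-groups. So the only simple groups not known to be good are the $A_n$ with $n\ge2p$. For these, only the trivial cocycle and the double cover occur. Now apply Lemma 2.2. ∎

## 4. Alternating groups

Let $w_n^+$ be the sum of the squares of the irreducible Brauer degrees of $S_n$. Let $w_n^-$ be the corresponding sum for the spin Brauer characters of a double cover of $S_n$. Put
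$$r_n^\pm=n!/w_n^\pm\ \ge1.$$
By Lemma 2.1(2) and Theorem 1.2, Theorem 1.1 follows from the next result.

**Proposition 4.1.** *If $p\in\{3,5,7\}$, then $r_n^\pm\le(n!)_p$ for all $n$ and both signs.*

We prove this by induction on $n$. Throughout this section, $p\in\{3,5,7\}$ and the proposition is assumed for all degrees below $n$.

### 4.1. Passing between degrees

**Lemma 4.2.** *Suppose that $\ln r_m^\pm\le\rho$ for some $m\ge1$, and put $u=\max(n-m,0)$. Then $r_n^\pm\le(n!)_p$, with the same sign, provided that*
$$\rho+\ln\binom{\max(m,n)}{|n-m|}+\ln\,(u!)_p\ \le\ \ln\,(n!)_p.\tag{A}$$

*Proof.* The sum of squares for the Young subgroup $S_a\times S_b$ is $w_a^\pm w_b^\pm$. In the spin case, this follows from Lemma 2.1(2), because the twisted group algebra of $A_a\times A_b$ is an ordinary tensor product. Lemma 2.1(1) therefore gives
$$r^\pm_{a+b}\le\binom{a+b}{a}r^\pm_a\,r^\pm_b\qquad\text{and}\qquad r^\pm_a\le\binom{a+b}{a}r^\pm_{a+b}.$$
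If $n>m$, use the first inequality together with $r_u^\pm\le(u!)_p$. If $n<m$, use the second. ∎

### 4.2. Characters of small defect

We recall the degree formulas; see [O]. For a partition $\lambda$ of $m$ with hook product $H(\lambda)$, put
$$R^+(\lambda)=\frac{H(\lambda)^2}{c\cdot m!},$$
where $c=1$ if $\lambda$ is self-conjugate and $c=2$ otherwise. For a strict partition $\mu$ of $m$ with $\ell$ parts, put
$$\bar H(\mu)=\prod_i\mu_i!\,\prod_{i<j}\frac{\mu_i+\mu_j}{\mu_i-\mu_j},\qquad R^-(\mu)=\frac{\bar H(\mu)^2}{2^{m-\ell}\,m!}.$$

The characters of $S_m$ labelled by $\lambda$ and its conjugate contribute $m!/R^+(\lambda)$ to the sum of the squares of the ordinary degrees. The one or two spin characters labelled by $\mu$ contribute $m!/R^-(\mu)$. Their defects are the exponents of $p$ in $H(\lambda)$ and $\bar H(\mu)$ respectively.

Call $\lambda$ a *core* if $p\nmid H(\lambda)$, and call $\mu$ a *bar core* if $p\nmid\bar H(\mu)$. Characters of defect zero remain irreducible modulo $p$, so
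$$r_m^+\le R^+(\lambda)\ \text{ for a core }\lambda,\qquad r_m^-\le R^-(\mu)\ \text{ for a bar core }\mu.\tag{4.1}$$
More generally, (2.1) gives
$$\frac1{r_m^-}\ \ge\ \sum_{\mu\text{ of defect }0}\frac1{R^-(\mu)}+\frac1p\sum_{\mu\text{ of defect }1}\frac1{R^-(\mu)}.\tag{4.2}$$

Let $a_1,a_2,\dots$ be positive integers, prime to $p$, with $a_i\not\equiv\pm a_j\pmod p$ for $i\neq j$. Write $[a_1,a_2,\dots]$ for the strict partition whose parts are the positive numbers among $a_i,\ a_i-p,\ a_i-2p,\dots$. Every such partition is a bar core [O].

**Lemma 4.3.** *If $\mu$ is a bar core of size $m$, then $r^+_{2m}\le\sqrt m\,R^-(\mu)^2$.*

*Proof.* Let $\lambda$ be the partition of $2m$ with Frobenius symbol $(\mu_1,\dots,\mu_\ell\mid\mu_1-1,\dots,\mu_\ell-1)$. It is not self-conjugate. The hook product of a partition with Frobenius symbol $(a\mid b)$ is
$$\prod_i a_i!\,b_i!\ \prod_{i,j}(a_i+b_j+1)\Big/\prod_{i<j}(a_i-a_j)(b_i-b_j).$$
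This gives $H(\lambda)=2^\ell\bar H(\mu)^2$. So $\lambda$ is a core, and
$$R^+(\lambda)=R^-(\mu)^2\cdot\frac{4^m}{2\binom{2m}m}\le\sqrt m\,R^-(\mu)^2.\qquad∎$$

We can now state a criterion that serves for both signs. Put $\sigma=(\ln p)/(p-1)$. For real $x>0$, define
$$E(x,m)=h\ln(eM/h),\qquad\text{where } h=|x-m|,\quad M=\max(x,m),$$
with $E(m,m)=0$.

**Lemma 4.4.** *Let $\mu$ be a bar core of size $m$ with $\ln R^-(\mu)\le\rho$. Let $x\ge2\sqrt m$, and suppose that*
$$\rho+E(x,m)+\ln(x+1)\ \le\ \sigma\min(x,m).\tag{B}$$
*If $n=x$, then $r_n^-\le(n!)_p$. If $n=2x$, then $r_n^+\le(n!)_p$.*

*Proof.* The sum of the base $p$ digits of $j$ is at most $(p-1)\log_p(j+1)$. So Legendre's formula gives
$$\sigma j-\ln(j+1)\le\ln\,(j!)_p\le\sigma j.$$
We also have $\binom Mh\le(eM/h)^h$ for integers $0<h\le M$. For $n=x$, these estimates show that (B) implies (A).

For $n=2x$, apply Lemma 4.2 in degree $2m$, using Lemma 4.3. The left side of (A) is at most
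$$2\rho+\tfrac12\ln m+2E(x,m)+2\sigma\max(x-m,0).$$
By (B), this is at most $\sigma n-2\ln(x+1)+\frac12\ln m$. Since $x\ge2\sqrt m$, we have $\sqrt m\,(2x+1)\le(x+1)^2$. So the last expression is at most $\sigma n-\ln(n+1)\le\ln\,(n!)_p$. ∎

The left side of (B) minus its right side decreases for $2\le x\le m$ and increases for $x\ge m$. So (B) holds on an interval as soon as it holds at both endpoints.

### 4.3. Large degrees

Put $m_0=145,\ 312,\ 660$ for $p=3,\ 5,\ 7$ respectively.

**Proposition 4.5.** *For every real $x\ge m_0$, some bar core satisfies the hypotheses of Lemma 4.4.*

*Proof.* Let $\mathcal B$ be the set of positive integers congruent to one of $1,3,\dots,p-2$ modulo $p$. For $N\in\mathcal B$, let $\mu_N$ be the bar core whose parts are the elements of $\mathcal B$ up to $N$. Put $t=(p+1)/(2p)$, the density of the complement of $\mathcal B$.

(1) *Adding one part.* Let $N\in\mathcal B$ with $N\ge31$. Let $\mu'$ be $\mu_N$ with its largest part removed, and put $m'=|\mu'|$. Then
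$$\frac{R^-(\mu_N)}{R^-(\mu')}=\frac{\Pi^2}{2^{N-1}(m'+1)\cdots(m'+N)}\le\frac{2\,\Pi^2}{(2m')^N},$$
where
$$\Pi=\prod_{g}(N-g)\prod_{b}(N+b).$$
Here $b$ runs over the parts of $\mu'$, and $g$ runs over the remaining integers in $[0,N)$.

Let $L$ be the number of values of $g$, so that $\mu'$ has $N-L$ parts. Considering each possible residue of $N$ modulo $p$ gives four facts:

- The $i$-th smallest of the numbers $N-g$ is at most $i/t$.
- We have $tN\le L\le\frac32tN$.
- The mean of the parts of $\mu'$ is at most $N/2$.
- We have $2m'\ge(1-t)(N-1)(N-2)$.

The first and third facts, the arithmetic-geometric mean inequality and $L!\le e\sqrt L\,(L/e)^L$ give
$$\Pi\le L!\,t^{-L}\Big(\frac{3N}2\Big)^{N-L}\le e\sqrt N\,N^N\Big(\frac L{etN}\Big)^L\Big(\frac32\Big)^{N-L}.$$
The right side decreases in $L$ on the range in the second fact, so we may replace $L$ by $tN$. Also, $N\ln\frac{N^2}{(N-1)(N-2)}\le3.1$ for $N\ge31$. Using the fourth fact, we obtain
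$$\ln\frac{R^-(\mu_N)}{R^-(\mu')}\le\gamma N+\ln N+5.8,\tag{4.3}$$
where $\gamma=-2t+2(1-t)\ln\frac32-\ln(1-t)$.

(2) *The constants.* We start from the bar core $\mu_{N_0}$ in the following table. It has size $m_0$ and satisfies $\ln R^-(\mu_{N_0})\le\rho_0$.

| $p$ | $\mu_{N_0}$ | $m_0$ | $\rho_0$ | next $N$ | $\gamma\le$ | $a$ | $\beta$ | $\delta$ |
|---|---|---|---|---|---|---|---|---|
| 3 | [28] | 145 | 11.1 | 31 | 0.0357 | 0.334 | 1.225 | 0.42 |
| 5 | [38,36] | 312 | 20.1 | 41 | 0.0407 | 0.273 | 1.119 | 0.33 |
| 7 | [54,52,50] | 660 | 42.0 | 57 | 0.0520 | 0.225 | 1.081 | 0.26 |

For $N>N_0$, the right side of (4.3) is at most $aN$. Hence every $\mu_N$ of size $m\ge m_0$ satisfies
$$\ln R^-(\mu_N)\le\rho:=\rho_0+a(m-m_0).$$
The constants also satisfy $a\ge\sigma/2$, $\beta\ge(2-2t)^{-1/2}$, and $\ln(x+1)\le\delta\sqrt x$ for $x\ge m_0$.

(3) *Verification of (B).* Given $x\ge m_0$, choose $\mu_N$ with size $m$ nearest to $x$. By the fourth fact,
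$$h=|x-m|\le1+\beta\sqrt x.$$
In particular, $x\ge2\sqrt m$. Since $a\ge\sigma/2$, we have
$$am-\sigma\min(x,m)\le(a-\sigma)x+ah.$$
The inequality $\ln y\le y-1$, applied to $y=0.06M/h$, gives
$$E(x,m)\le2.82h+0.06(x+h).$$
So the right side of (B) exceeds the left side by at least
$$(\sigma-a-0.06)\,x-(2.88+a)(1+\beta\sqrt x)-\delta\sqrt x+am_0-\rho_0.$$
For $p=3,5,7$, this is at least
$$0.155x-4.36\sqrt x+34,\qquad0.069x-3.86\sqrt x+61,\qquad0.039x-3.62\sqrt x+103,$$
respectively. Each is a quadratic in $\sqrt x$ with negative discriminant, and so is positive. ∎

### 4.4. Proof of Proposition 4.1

Put $x_0=47,\ 43,\ 71$ for $p=3,\ 5,\ 7$ respectively.

(1) *Large $n$.* The intervals in Table 3 cover $[x_0,m_0]$. Together with Proposition 4.5 and Lemma 4.4, they settle $r_n^-$ for $n\ge x_0$ and $r_n^+$ for $n\ge2x_0$.

(2) *Small $n$.* If $n<2p$, the Sylow $p$-subgroups are cyclic and (2.1) applies. For $p=3$, the groups $A_6\cong\mathrm{PSL}_2(9)$ and $A_8\cong\mathrm{PSL}_4(2)$ are good by Section 3. The group $A_7$ has irreducible $3$-Brauer characters of degrees $13$ and $15$ [J], and $13^2+15^2>280=|A_7|_{3'}$. This settles $r_7^+$ for $p=3$.

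(3) *Intermediate $n$.* Tables 1 and 2 and Lemma 4.2 settle every remaining case, except for $r_n^-$ with $p=3$ and $n\in\{10,18,19\}$, or $p=5$ and $n\in\{14,17,19\}$. For these six cases we use (4.2).

(4) *The exceptions for $p=3$.* The strict partitions $(5,3,2)$ and $(8,5,3,2)$ have defect $1$, with $R^-<10$ and $R^-<18$ respectively. Hence
$$r_{10}^-<30<3^4,\qquad r_{18}^-<54<3^8,\qquad r^-_{19}\le19\,r^-_{18}<3^8.$$

(5) *The exceptions for $p=5$.* The partitions $(7,5,2)$ and $(7,4,2,1)$ have defect $1$, with $1/R^->0.19$ and $1/R^->0.08$ respectively. So $r^-_{14}<5/0.27<5^2$. The partition $(8,5,3,1)$ has defect $1$ and $R^-<7$, so $r^-_{17}<35<5^3$.

For $n=19$ we use the following strict partitions of $18$.

| $\mu$ | (8,6,3,1) | (11,6,1) | (9,7,2) | (9,5,4) | (7,5,4,2) | (9,4,3,2) | (12,4,2) |
|---|---|---|---|---|---|---|---|
| defect | 0 | 0 | 1 | 1 | 1 | 1 | 1 |
| $1/R^->$ | 0.1249 | 0.0077 | 0.0306 | 0.0286 | 0.0199 | 0.0130 | 0.0056 |

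By (4.2), $1/r^-_{18}>0.1521>19/125$. Hence $r^-_{19}\le19\,r^-_{18}<5^3$.

This proves Proposition 4.1, and with it Theorem 1.1. ∎

## 5. Calculations

In each table, $m$ is the size of the partition. The number $\rho$ is an upper bound for $\ln R^\pm$, obtained from the product formulas in Section 4.2.

### 5.1. Bar cores of small size

In Table 1, each $n$ in the column $r^-$ satisfies (A) with the given $m$ and $\rho$. Each $n$ in the column $r^+$ satisfies (A) with $(m,\rho)$ replaced by $(2m,\ 2\rho+\frac12\ln m)$, as Lemma 4.3 allows.

For example, take $p=7$ and $\mu=[9,6,4]=(9,6,4,2)$. Then $R^-(\mu)<e^{2.2}$. The case $n=22$ in the column $r^-$ is the inequality $22\,e^{2.2}<7^3$. The case $n=41$ in the column $r^+$ is $42\sqrt{21}\,e^{4.4}<7^5$.

**Table 1.**

| $p$ | $\mu$ | $m$ | $\rho$ | $r^-$ | $r^+$ |
|---|---|---|---|---|---|
| 3 | [5] | 7 | 0.7 | 7, 9 | 13–15 |
| | [7] | 12 | 1.4 | 11–13 | 24–27 |
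| | [8] | 15 | 1.61 | 14–17 | 28–33 |
| | [10] | 22 | 2.5 | 20–24 | 44–49 |
| | [11] | 26 | 2.8 | 25–30 | 50–58 |
| | [13] | 35 | 3.7 | 31–38 | 69–77 |
| | [14] | 40 | 4.0 | 39–46 | 78–90 |
| | [16] | 51 | 5.0 | | 91–93 |
| 5 | [6,3] | 10 | 1.1 | 10 | 20–21 |
| | [8] | 11 | 2.7 | 11 | |
| | [8,1] | 12 | 2.1 | 12 | 24–25 |
| | [7,4] | 13 | 1.3 | 13 | 26–27 |
| | [9,2] | 15 | 2.2 | 15 | 30–31 |
| | [9,3] | 16 | 3.1 | 16 | |
| | [8,6] | 18 | 2.1 | 18 | 35–38 |
| | [11,3] | 21 | 2.8 | 20–21 | |
| | [9,7] | 22 | 2.4 | 22–23 | 42–47 |
| | [12,4] | 25 | 3.0 | 24–26 | 48–53 |
| | [11,7] | 27 | 4.5 | 27–28 | 54–56 |
| | [11,8] | 29 | 3.0 | 29–30 | 57–60 |
| | [13,6] | 31 | 3.3 | 31–33 | 61–66 |
| | [12,9] | 34 | 3.3 | 34–37 | 67–72 |
| | [14,8] | 38 | 5.7 | 38–40 | 73–80 |
| | [13,11] | 42 | 4.3 | 41–42 | 81–85 |
| 7 | [8,5] | 14 | 2.3 | 14 | 28 |
| | [9,4] | 15 | 2.2 | 15 | 30 |
| | [9,4,1] | 16 | 3.1 | 16 | |
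| | [8,5,3] | 17 | 1.9 | 17 | 34–35 |
| | [10,5] | 18 | 2.8 | 18 | |
| | [10,5,1] | 19 | 2.5 | 19 | |
| | [9,6,3] | 20 | 2.7 | 20 | |
| | [9,6,4] | 21 | 2.2 | 21–22 | 41–43 |
| | [11,6,2] | 23 | 2.7 | 23 | |
| | [11,8] | 24 | 3.3 | 24 | |
| | [13,4,2] | 25 | 4.2 | 25 | 50–51 |
| | [11,8,2] | 26 | 3.6 | 26 | |
| | [10,8,5] | 27 | 3.0 | 27–28 | 52–56 |
| | [12,8,3] | 29 | 2.8 | 29 | 57–60 |
| | [12,8,4] | 30 | 3.8 | 30–31 | 61–62 |
| | [11,9,6] | 32 | 3.4 | 32–33 | 63–66 |
| | [13,9,4] | 34 | 3.1 | 34–36 | 67–71 |
| | [13,10,5] | 37 | 4.8 | 37–38 | 72–77 |
| | [12,10,8] | 39 | 4.5 | 39–40 | 78–81 |
| | [15,10,5] | 42 | 4.0 | 41–44 | 82–88 |
| | [13,11,9] | 45 | 4.9 | 45–46 | 89–91 |
| | [16,11,6] | 48 | 4.3 | 47–51 | 92–101 |
| | [16,11,8] | 51 | 6.9 | 52–53 | 102–106 |
| | [17,12,8] | 56 | 5.1 | 54–59 | 107–118 |
| | [16,13,11] | 61 | 5.8 | 60–62 | 119–125 |
| | [18,13,9] | 63 | 5.5 | 63–67 | 126–132 |
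| | [18,15,9] | 68 | 7.8 | 68–70 | 133–141 |

### 5.2. Cores of small size

In Table 2, each $\lambda$ is a core, and each listed $n$ satisfies (A). These rows fill the gaps in the column $r^+$ of Table 1.

**Table 2.**

| $p$ | $\lambda$ | $m$ | $\rho$ | $n$ |
|---|---|---|---|---|
| 3 | (5,3,1,1) | 10 | 1.8 | 9–11 |
| | (6,4,2) | 12 | 3.6 | 12 |
| | (7,5,3,1,1) | 17 | 3.6 | 16–19 |
| | (7,5,3,2,2,1,1) | 21 | 3.8 | 20–23 |
| | (9,7,5,3,3,2,2,1,1) | 33 | 5.5 | 34–37 |
| | (10,8,6,4,3,3,2,2,1,1) | 40 | 6.1 | 38–43 |
| | (13,11,9,7,5,4,4,3,3,2,2,1,1) | 65 | 8.7 | 59–68 |
| 5 | (4,3,1,1,1) | 10 | 1.9 | 10 |
| | (4,3,1,1,1,1) | 11 | 2.9 | 11 |
| | (5,4,2,1) | 12 | 2.0 | 12 |
| | (5,3,2,2,1) | 13 | 2.0 | 13 |
| | (6,4,3,1) | 14 | 2.9 | 14 |
| | (7,3,2,2,1) | 15 | 3.3 | 15 |
| | (6,4,3,1,1,1) | 16 | 2.8 | 16 |
| | (6,4,3,1,1,1,1) | 17 | 3.5 | 17 |
| | (6,5,3,2,1,1) | 18 | 2.6 | 18 |
| | (7,5,4,2,1) | 19 | 3.5 | 19 |
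| | (7,5,4,2,1,1,1,1) | 22 | 4.0 | 22 |
| | (9,5,3,2,1,1,1,1) | 23 | 5.2 | 23 |
| | (10,6,5,3,2,1,1) | 28 | 5.0 | 28–29 |
| | (11,7,5,4,2,1,1,1,1) | 33 | 6.6 | 32–34 |
| | (12,8,6,5,3,2,2,1) | 39 | 6.7 | 39–41 |
| 7 | (6,4,2,2) | 14 | 3.3 | 14 |
| | (7,3,2,2,1) | 15 | 3.3 | 15 |
| | (6,5,2,2,1) | 16 | 3.3 | 16 |
| | (6,5,3,2,1) | 17 | 2.7 | 17 |
| | (6,5,4,2,1) | 18 | 3.4 | 18 |
| | (6,4,4,2,1,1,1) | 19 | 3.7 | 19 |
| | (6,5,4,2,1,1,1) | 20 | 3.4 | 20 |
| | (7,4,3,3,3,1) | 21 | 5.2 | 21 |
| | (6,5,4,2,2,2,1) | 22 | 4.1 | 22 |
| | (8,6,3,3,2,1) | 23 | 4.3 | 23 |
| | (7,6,5,3,2,1) | 24 | 4.1 | 24 |
| | (8,6,3,2,2,2,1,1) | 25 | 5.6 | 25 |
| | (8,6,5,4,2,1) | 26 | 4.7 | 26 |
| | (9,5,4,3,3,2,1) | 27 | 4.7 | 27 |
| | (9,7,4,3,3,2,1) | 29 | 5.0 | 29 |
| | (8,6,5,4,2,2,2,1,1) | 31 | 4.8 | 31 |
| | (8,6,5,4,3,3,2,1) | 32 | 4.6 | 32 |
| | (9,7,6,5,3,2,1) | 33 | 5.5 | 33 |
| | (9,7,6,5,3,2,1,1,1,1) | 36 | 5.5 | 36–37 |
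| | (9,7,6,5,3,2,2,2,1,1) | 38 | 5.6 | 38–39 |
| | (11,7,6,5,3,2,2,2,1,1) | 40 | 6.2 | 40 |
| | (11,7,6,5,4,4,3,2,1,1) | 44 | 6.2 | 44–45 |
| | (11,10,6,5,4,4,3,2,1,1) | 47 | 7.2 | 46–49 |

### 5.3. Bar cores covering $[x_0,m_0]$

In Table 3, inequality (B) holds at both endpoints of the real interval shown, and hence throughout it. In every row, $x\ge2\sqrt m$.

**Table 3.**

| $p$ | $\mu$ | $m$ | $\rho$ | $x$ |
|---|---|---|---|---|
| 3 | [16] | 51 | 5.0 | 47–54 |
| | [17] | 57 | 5.3 | 54–63 |
| | [19] | 70 | 6.4 | 63–74 |
| | [20] | 77 | 6.7 | 74–84 |
| | [22] | 92 | 7.8 | 84–96 |
| | [23] | 100 | 8.2 | 96–109 |
| | [25] | 117 | 9.4 | 109–130 |
| | [28] | 145 | 11.1 | 130–145 |
| 5 | [16,8] | 45 | 4.2 | 43–47 |
| | [14,12] | 48 | 4.7 | 47–50 |
| | [17,9] | 51 | 4.5 | 50–54 |
| | [19,7] | 55 | 5.8 | 54–57 |
| | [18,11] | 60 | 5.2 | 57–63 |
| | [19,12] | 67 | 5.5 | 63–71 |
| | [22,9] | 73 | 6.7 | 71–75 |
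| | [21,13] | 79 | 6.1 | 75–83 |
| | [22,14] | 87 | 6.5 | 83–93 |
| | [23,16] | 99 | 7.5 | 93–105 |
| | [24,17] | 108 | 7.9 | 105–115 |
| | [26,18] | 123 | 8.5 | 115–131 |
| | [29,17] | 137 | 9.1 | 131–146 |
| | [31,18] | 154 | 9.8 | 146–165 |
| | [31,23] | 177 | 11.3 | 165–189 |
| | [34,22] | 193 | 11.4 | 189–206 |
| | [34,27] | 220 | 13.7 | 206–232 |
| | [38,26] | 245 | 13.6 | 232–263 |
| | [41,28] | 282 | 14.7 | 263–300 |
| | [38,36] | 312 | 20.1 | 300–312 |
| 7 | [19,15,10] | 73 | 5.9 | 71–76 |
| | [20,16,10] | 79 | 7.4 | 76–82 |
| | [23,13,11] | 84 | 7.1 | 82–86 |
| | [23,18,6] | 89 | 7.3 | 86–92 |
| | [24,15,12] | 95 | 7.7 | 92–99 |
| | [23,18,13] | 102 | 7.8 | 99–106 |
| | [27,18,9] | 110 | 8.7 | 106–115 |
| | [26,22,10] | 121 | 8.0 | 115–126 |
| | [27,23,11] | 131 | 8.3 | 126–138 |
| | [31,19,15] | 145 | 10.3 | 138–151 |
| | [32,23,13] | 159 | 10.4 | 151–168 |
| | [30,25,20] | 177 | 12.3 | 168–186 |
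| | [31,29,19] | 196 | 13.0 | 186–206 |
| | [37,27,18] | 216 | 12.1 | 206–228 |
| | [40,29,17] | 240 | 12.7 | 228–255 |
| | [38,36,19] | 270 | 15.0 | 255–286 |
| | [43,33,24] | 303 | 15.8 | 286–322 |
| | [45,36,26] | 341 | 17.9 | 322–362 |
| | [47,38,29] | 380 | 20.1 | 362–404 |
| | [51,46,20] | 426 | 19.5 | 404–454 |
| | [54,45,29] | 479 | 21.5 | 454–512 |
| | [58,48,32] | 549 | 22.4 | 512–588 |
| | [61,52,36] | 628 | 27.0 | 588–660 |
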